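\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\QED}{\hfill $\Box$}
\newcommand{\R}{\mathbf{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\inter}{\mathrm{int}\,}
\newcommand{\pf}{\noindent{\bf Proof:} }

\title{Prescribing the Top Power of a Closed 2-form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that on a closed stably almost complex manifold, and in particular on
any closed oriented 4-manifold, every top-degree form which changes sign and
has the correct integral is the top power of a closed 2-form in a given
cohomology class. No other closed oriented manifolds have this property. For
nonnegative forms the answer depends on the zeros: nondegenerate zeros force the
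class to be symplectic, while in dimension four an open set of zeros removes the
obstruction for every integral class.
\end{abstract}

\section{Introduction}

Our subject is the equation $\omega^n=\nu$ for a closed 2-form $\omega$.
Let $M$ be a closed, connected, oriented manifold of dimension $2n\geq 4$, and
let $a\in H^2(M;\R)$. All forms are smooth. We call a $2n$-form $\nu$
{\em realizable in $a$} if $\nu=\omega^n$ for a closed 2-form $\omega$
representing $a$. An evident necessary condition is
\begin{equation}\label{total}
\int_M\nu=\langle a^n,[M]\rangle .
\end{equation}
If $a=c_1(L)$ for a Hermitian line bundle $L$, we are asking which forms are
$c_1(L,\nabla)^n$ for a unitary connection $\nabla$. This is the converse problem
of Chern--Weil theory for the group $U(1)$. For large structure groups such
problems are flexible (Gromov \cite{Gromov}, Datta \cite{Datta}), but for
$U(1)$ they need not be. By Moser's theorem \cite{Moser}, a nowhere zero $\nu$
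satisfying (\ref{total}) is realizable exactly when $a$ contains a symplectic
form, and in dimension four this is obstructed by gauge theory \cite{Taubes}.

We show that all such obstructions disappear as soon as $\nu$ changes sign.
Recall that $M$ is {\em stably almost complex} if $TM\oplus\R^k$ has a complex
structure for some $k$. Every oriented 4-manifold is stably almost complex.

\begin{thm}\label{sign}
For any $a\in H^2(M;\R)$ the following are equivalent.

{\rm (i)} $M$ is stably almost complex.

{\rm (ii)} Every $2n$-form which takes both signs and satisfies {\rm (\ref{total})}
is realizable in $a$.
\end{thm}

Nothing is assumed about the zero set of $\nu$. In dimension four this settles
the problem for an open dense set of forms.

\begin{cor}
Let $n=2$, and let $\nu$ be transverse to the zero section and satisfy
{\rm (\ref{total})}. Then $\nu$ is realizable in $a$ if and only if $\nu$ has a
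zero or $a$ contains a symplectic form.
\end{cor}

If $\nu$ does not change sign, we may orient $M$ so that $\nu\geq0$. A zero of
$\nu$ is {\em nondegenerate} if the Hessian of the coefficient of $\nu$ is
positive definite there.

\begin{thm}\label{nonneg}
Let $\nu\geq 0$ satisfy {\rm (\ref{total})}.

{\rm (a)} If $a$ contains a symplectic form, then $\nu$ is realizable in $a$.

{\rm (b)} If $\nu$ is realizable in $a$ and all its zeros are nondegenerate, then
$a$ contains a symplectic form.

{\rm (c)} If $n=2$, $a$ is a real multiple of an integral class, and $\nu$
vanishes on a nonempty open set, then $\nu$ is realizable in $a$.
\end{thm}

For example, the connected sum of three copies of $\mathbf{CP}^2$ has no
symplectic form \cite{Taubes}. Take a line bundle on it with $c_1^2=1$. A 4-form
of integral $1$ is the square of a Chern form if it is negative somewhere or
vanishes on an open set. It is not if it is positive, or nonnegative with
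nondegenerate zeros.

\vskip.15in
\noindent
{\bf Note:} The closest earlier results that we know are these.
Cupini, Dacorogna and Kneuss \cite{CDK} solve $\det\nabla u=f$ on bounded domains
with no sign hypothesis on $f$. Pulling back the standard symplectic form then
solves our equation on such domains, and Theorem \ref{nonneg}(a) is a global
counterpart of this. Their strategy of concentrating the mass and then
integrating along lines is also ours. Cannas da Silva \cite{Cannas} constructs a
folded symplectic form in every class, and Cardona and Miranda \cite{CM} classify
top forms with transverse zeros. Together these realize certain forms $\nu$,
whose zero set and whose mass on each complementary region are dictated by the
construction. We use Cannas da Silva's theorem as a starting point, and free
$\nu$ from both restrictions.

\vskip.15in
In Section 2 we show how to change $\omega^n$ along the lines of a closed
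$(2n-1)$-form. Section 3 combines this with Moser's theorem to give a general
criterion for realizability. In Section 4 we cancel positive against negative
volume across a fold and prove Theorem \ref{sign}. The last section proves
Theorem \ref{nonneg}, using the local model of a self-dual harmonic form near a
circle of zeros.

\section{Changing the top power}

We compare $2n$-forms by means of the orientation, and write
$\nu_+=\max(\nu,0)$. The {\em mass} of $\nu$ on a set is the integral of $|\nu|$
over it. Fix the following data.

\vskip.1in
(i) A closed 2-form $\omega$, with degenerate set $D=\{\omega^n=0\}$.

(ii) Open sets $O_1,O$ with $D\subset O_1$ and $\overline{O}_1\subset O$. We allow
$O_1=O=M$.

(iii) A closed 1-form $\eta$ on $O$, and a closed $(2n-1)$-form $\beta$ on $M$ with
$\beta=n\,\eta\wedge\omega^{n-1}$ on $O$.

\vskip.1in
\noindent
On $M-D$ define a vector field $V$ by $i_V\omega^n=\beta$, and let $\phi_t$ be its
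flow. Since $\wedge\,\omega^{n-1}$ is injective on 1-forms there, we have
$i_V\omega=\eta$ on $O-D$. Choose an open set $O_2$ with
$\overline{O}_1\subset O_2$ and $\overline{O}_2\subset O$. Then choose $\delta>0$
so that, for $|t|\leq\delta$, the flow is defined on $M-O_1$ and keeps
$\overline{O}_2-O_1$ inside $O-D$.

\begin{lemma}\label{change}
If $\tau$ is a function with $|\tau|\leq\delta$ on $M-O_1$, then
$\omega^n+d\tau\wedge\beta$ is realizable in $[\omega]$.
\end{lemma}

\pf For $0\leq s\leq1$ put $\Phi_s(p)=\phi_{s\tau(p)}(p)$ on $M-\overline{O}_1$.
For any form $\gamma$,
$$\Phi_s^*\gamma=\bigl(\phi_t^*\gamma+s\,d\tau\wedge\phi_t^*(i_V\gamma)\bigr)
\big|_{t=s\tau}.$$
The flow preserves $\omega^n$ and $\beta$, so
$\Phi_s^*\omega^n=\omega^n+s\,d\tau\wedge\beta$. Inside $O-D$ it also preserves
$\omega$ and $\eta$, and $\eta(V)=0$. Hence on $O_2-\overline{O}_1$ we have
$\Phi_s^*\omega=\omega+s\,d\tau\wedge\eta$ and $\Phi_s^*\eta=\eta$. We may
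therefore define a closed form on $M$ by
$$\omega_s=\omega+s\,d\tau\wedge\eta\ \mbox{ on }O_2,\qquad
\omega_s=\Phi_s^*\omega\ \mbox{ on }M-\overline{O}_1 .$$
Both expressions have top power $\omega^n+s\,d\tau\wedge\beta$. Their
$s$-derivatives have primitives $\tau\eta$ and $\tau\,\Phi_s^*(i_V\omega)$, which
agree on the overlap. So $[\omega_1]=[\omega]$. \QED

\vskip.15in
A {\em box} is an open set $I\times B\subset M$, where $I$ is an interval with
coordinate $t$ and $B$ is a $(2n-1)$-ball with coordinate $y$, such that
$dt\wedge\beta>0$ and $i_{\partial_t}\beta=0$. Its {\em lines} are the arcs
$I\times\{y\}$. We require in addition one of the following:

\vskip.1in
(1) the box lies in $O_1$; or

(2) the box misses $D$, $\partial_t=\pm V$, and $I$ has length at most $\delta/2$.

\vskip.1in
\noindent
Every point at which $\beta\neq0$ lies in a box. We say that $p$ is {\em linked}
to a set $P$ if some line of some box contains $p$ and meets $P$. If $P$ is open,
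we can shrink $B$ so that $J\times B\subset P$ for a subinterval $J$. In
particular, the points linked to an open set form an open set.

\begin{lemma}\label{move}
Let $P$ be open, and let $\rho\geq0$ be a $2n$-form such that each point of
$\supp\rho$ lies in $P$ or is linked to $P$. Then there are a function $\tau$ and
a form $\kappa\geq 0$, compactly supported in $P$, with
$$d\tau\wedge\beta=\kappa-\rho,\qquad \int_M\kappa=\int_M\rho .$$
Moreover, for $p\notin O_1$,
\begin{equation}\label{bound}
|\tau(p)|\leq\int_{-\delta/2}^{\delta/2}\frac{\rho}{|\omega^n|}(\phi_t(p))\,dt .
\end{equation}
\end{lemma}

\pf All the conclusions are preserved under sums. By a partition of unity we may
assume that $\rho$ is supported either in $P$, or in a box $I\times B$ with
$J\times B\subset P$. In the first case take $\tau=0$ and $\kappa=\rho$. In the
second, write $\rho=r\,dt\wedge\beta$ and $R(y)=\int_I r(t,y)\,dt$. Choose
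$c(t)\geq0$ supported in $J$ with integral $1$, and set
$$\kappa=cR\,dt\wedge\beta,\qquad
\tau(t,y)=\int_{-\infty}^t\bigl(c(s)R(y)-r(s,y)\bigr)\,ds .$$
Then $\tau$ has compact support in the box, $d\tau\wedge\beta=\kappa-\rho$, and
$|\tau|\leq R$. The two integrals agree by Stokes' theorem. A box containing a
point outside $O_1$ is of type (2), so $dt\wedge\beta=|\omega^n|$ on it. This
gives (\ref{bound}). \QED

\begin{lemma}\label{disks}
Let $W$ be open, and let $L$ be a compact set whose points are all linked to $W$.
For any $N$ there are disjoint sets $K_1,\dots,K_N\subset W$, each a finite union
of disjoint closed $(2n-1)$-disks, such that every point of $L$ is linked to every
$K_i$.
\end{lemma}

\pf Cover $L$ by finitely many sets $I\times B'$, where $I\times B$ is a box,
$J\times B\subset W$, and $B'\subset B$ is compact. We choose disks for one box
and one index $i$ at a time. The disks already chosen are transverse to
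$\ker\beta$, so for $y\in B'$ they meet $J\times\{y\}$ in a discrete set. Hence
there are a subinterval $J_y\subset J$ and a closed ball $b_y$ around $y$ such that
$J_y\times b_y$ misses them. Cover $B'$ by finitely many of the $b_y$, and add
to $K_i$ the disks $\{t_y\}\times b_y$, with distinct $t_y\in J_y$. \QED

\section{Moser argument for forms with zeros}

If $\psi$ is a diffeomorphism isotopic to the identity, then $\nu$ is realizable
in $a$ if and only if $\psi^*\nu$ is. We are thus free to move $\nu$ by isotopies,
which we obtain from the following classical fact.

\begin{thm}[Moser \cite{Moser}]\label{moser}
Let $\mu_0,\mu_1$ be volume forms of the same sign on a connected manifold.
Suppose that they agree outside a compact set and that $\int(\mu_1-\mu_0)=0$. Then
$\psi^*\mu_1=\mu_0$ for the end map $\psi$ of a compactly supported isotopy.
\end{thm}

We first use it to concentrate the mass of $\nu$. Let $\vol$ be a volume form on
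$M$ of total volume $1$, and let $\varepsilon>0$. Assume the following.

\vskip.1in
(i) $P_1,\dots,P_N$ are distinct components of $\{\nu\neq0\}$, and the mass of
$\nu$ outside them is less than $\varepsilon/2$.

(ii) $T$ is a compact set with connected complement, and $\nu=0$ near $T$.

(iii) $K_1,\dots,K_N$ are disjoint subsets of $M-T$, each a finite union of
disjoint closed disks of dimension at most $2n$. The set
$E=T\cup K_1\cup\dots\cup K_N$ has volume less than $1/2$.

\begin{lemma}\label{position}
After moving $\nu$, and the $P_i$ with it, by an isotopy supported in $M-T$, we
may assume that $K_i\subset P_i$ for all $i$, and that there is a form $\nu'=g\nu$
with $|\nu'|<\varepsilon\,\vol$. Here $0<g\leq1$, and $g=1$ outside a compact subset
of $\bigcup P_i$.
\end{lemma}

\pf Shrink each disk, and slide it into the appropriate $P_i$ inside the
connected manifold $M-T$. Pulling back $\nu$ by this isotopy gives
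$K_i\subset P_i$.

Choose $\chi:M\rightarrow[0,1]$ which vanishes near $\bigcup K_i$, equals $1$ outside
a compact subset of $\bigcup P_i$, and satisfies $\int\chi|\nu|<\varepsilon/2$.
Then $\chi\nu=0$ near $E$. Since $\vol(E)<1/2$, there is a volume form
$\mu>\chi|\nu|$ which equals $\varepsilon\,\vol$ near $E$ and has integral
$\varepsilon$. The manifold $M-E$ is connected, so Theorem \ref{moser} gives $\psi$,
supported in $M-E$, with $\psi^*\mu=\varepsilon\,\vol$. Replace $\nu$ by
$\psi^*\nu$, and take $g=\psi^*(\chi+s(1-\chi))$ with $s>0$ small. \QED

\vskip.15in
We can now state the criterion.

\begin{prop}\label{criterion}
Let $\omega,D,O_1,O,\eta,\beta$ be as in Section 2, and let
$\int\nu=\int\omega^n$. Then $\nu$ is realizable in $[\omega]$ in each of the
following cases.

\vskip.1in
\noindent
{\rm (A)} $O_1=M$, the form $\beta$ has finitely many zeros and none on $D$, the
form $\nu$ takes both signs, and $\int(\omega^n)_+<\int\nu_+$.

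\vskip.1in
\noindent
{\rm (B)} $\omega^n\geq0$, $\nu\geq0$ and $\nu\not\equiv0$. There is a compact set
$T$ with connected complement such that $D\subset\inter T$ and $\nu=0$ near $T$. The
form $\beta$ has finitely many zeros outside $T$, and each point of
$T\cap\supp\omega^n$ is linked to $M-T$.
\end{prop}

\pf Write $\nu_0=\omega^n$. In case (A) put $T=\emptyset$. Choose $\vol$ of total
volume $1$ with $\vol(T)<1/4$.

\vskip.1in
\noindent
{\em Step 1: Positioning $\nu$.}
Fix a component $P_1$ of $\{\nu>0\}$, and in case (A) also a component $P_2$ of
$\{\nu<0\}$. Let $m>0$ be a lower bound for the mass of $\nu$ on each of these.

Around each zero $c\notin T$ of $\beta$ choose a closed ball $B_c^+$. We take these
balls disjoint from one another and from $T\cup D$. We also take them so small that
their union has volume less than $1/4$ and $\nu_0$-mass less than $m/3$. The
{\em sign} of $c$ is the sign of $\nu_0$ on $B_c^+$.

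Next choose a closed ball $B_c\subset\inter B_c^+$ around $c$ whose boundary contains
no arc tangent to $\ker\beta$. A generic small perturbation $\{h\leq0\}$ of a round
ball will do. Indeed, if $X$ spans $\ker\beta$, then by jet transversality the
$2n+1$ functions $h,Xh,\dots,X^{2n}h$ have no common zero near the sphere.

Choose $0<\varepsilon<m/3$ so that $\varepsilon\,\vol<|\nu_0|$ on every $B_c^+$, and
so that
$$2\varepsilon<\int\nu_+-\int(\nu_0)_+\ \mbox{ in case (A)},\qquad
\varepsilon\,\vol<\nu_0\mbox{ on }M-T\ \mbox{ in case (B)}.$$
Add further components of $\{\nu\neq0\}$ to obtain $P_1,\dots,P_N$, outside which
$\nu$ has mass less than $\varepsilon/2$. Let $s_i=\pm1$ be the sign of $\nu$ on
$P_i$.

Let $G_c$ be the open set of points of $\inter B_c^+$ which lie in $\inter B_c$ or
are linked to it. Put
$$W=M-\Bigl(T\cup\bigcup B_c\Bigr),\qquad
L=\bigl(\overline{M-T}\cup\supp\nu_0\bigr)-\bigcup G_c .$$
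Every point of $L$ is linked to $W$. For points of $W$ this holds because
$\beta\neq0$ there. For points of $T$ it follows from (B), since the $B_c$ have
positive distance from $T$. Finally, a line through a point of
$L\cap\partial B_c$ leaves $\partial B_c$ arbitrarily near that point and does not
enter $\inter B_c$, so it meets $W$.

Take $K_1,\dots,K_N\subset W$ from Lemma \ref{disks}. Adjoin to $K_1$ the balls
$B_c$ with $c$ positive, and to $K_2$ those with $c$ negative. Now apply Lemma
\ref{position}. We obtain $K_i\subset P_i$ and a form $\nu'$ with
$|\nu'|<\varepsilon\,\vol$. Let $m_i$ be the mass of $\nu-\nu'$ on $P_i$. Then
\begin{equation}\label{masses}
m_1>\frac{2m}{3},\qquad m_2>\frac{2m}{3}\ \mbox{ in case (A)},\qquad
\sum_{s_i=1}m_i>\int\nu_+-\varepsilon .
\end{equation}

\vskip.1in
\noindent
{\em Step 2: Dividing the error.}
Let $\rho=\nu_0-\nu'$. Then $\int\rho=\sum s_im_i$, and $\rho$ has the sign of $c$
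on $B_c^+$. We claim that $\rho=\rho^+-\rho^-$ for smooth forms $\rho^\pm\geq0$
such that
$$\int\rho^\pm=\sum_{s_i=\pm1}m_i,\qquad
\rho^\pm=\max(\pm\rho,0)\mbox{ on each }B_c^+ .$$

In case (B) we have $\nu'=0$ on $T$ and $0\leq\nu'<\nu_0$ off $T$. Thus
$0\leq\rho\leq\nu_0$, and we take $\rho^+=\rho$ and $\rho^-=0$. In case (A),
$$\int\max(\rho,0)\leq\int(\nu_0)_++\varepsilon<\int\nu_+-\varepsilon
<\sum_{s_i=1}m_i .$$
So we may smooth $\max(\rho,0)$ from above near $\{\rho=0\}$, and add a positive
bump away from the balls $B_c^+$, to obtain $\rho^+$ with the required integral.
Put $\rho^-=\rho^+-\rho$.

Let $G_0$ be the open set of points linked to every $P_i$. It contains $L$, so
$G_0$ and the $G_c$ cover the supports of $\rho^\pm$. Take a subordinate partition
of unity $\chi_0,\chi_c$ on these supports. The forms $\chi_c\rho^\pm$ have total
mass less than $m/3+\varepsilon<2m/3$. By (\ref{masses}) we can therefore write
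$$\rho^\pm=\sum_{s_i=\pm1}\rho_i,\qquad\rho_i\geq0,\qquad\int\rho_i=m_i,$$
in the following way. Assign all the $\chi_c\rho^+$ to $\rho_1$, and in case (A)
all the $\chi_c\rho^-$ to $\rho_2$. Then make up the masses with constant multiples
of $\chi_0\rho^\pm$. Since $\chi_c\rho^\pm=0$ unless $c$ has sign $\pm$, each point
of $\supp\rho_i$ lies in $P_i$ or is linked to $P_i$.

\vskip.1in
\noindent
{\em Step 3: Removing the error.}
By Lemma \ref{move} there are $\tau_i$ with $d\tau_i\wedge\beta=\kappa_i-\rho_i$,
where $\kappa_i\geq0$ has compact support in $P_i$ and mass $m_i$. With
$\tau=\sum s_i\tau_i$ we get
$$\nu_1:=\nu_0+d\tau\wedge\beta=\nu'+\sum_i s_i\kappa_i .$$
In case (A) the set $M-O_1$ is empty. In case (B) we have
$\sum\rho_i=\rho\leq\nu_0$, so (\ref{bound}) gives $|\tau|\leq\delta$ on $M-O_1$.
In both cases $\nu_1$ is realizable in $[\omega]$ by Lemma \ref{change}.

The forms $\nu_1$ and $\nu$ agree outside a compact subset of $\bigcup P_i$. On
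$P_i$ both are volume forms of sign $s_i$, and $\int_{P_i}(\nu_1-\nu)=0$. Theorem
\ref{moser}, applied in each $P_i$, carries $\nu_1$ to $\nu$. \QED

\section{Cancelling volume across a fold}

A closed 2-form $\omega$ is {\em folded} if $\omega^n$ is transverse to the zero
section and $\omega^{n-1}$ restricts to a nowhere zero form on the hypersurface
$Z=\{\omega^n=0\}$. Near a point of $Z$ there are then coordinates in which
\begin{equation}\label{martinet}
\omega=x\,dx\wedge dy+\sum_{j=2}^n dx_j\wedge dy_j
\end{equation}
(see \cite{Martinet,CGW}). We use the following existence theorem.

\begin{thm}[Cannas da Silva \cite{Cannas}]\label{folded}
If $M$ is stably almost complex, then every class in $H^2(M;\R)$ contains a folded
form.
\end{thm}

To apply case (A) of Proposition \ref{criterion} we need a folded form of small
mass, and the theorem gives no control on the mass. We obtain this control by
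removing symplectomorphic pieces from the two sides of the fold.

\begin{lemma}\label{cancel}
Let $\omega$ be folded. Let $M_+$ and $M_-$ be the components of $M-Z$ on the two
sides of a point $p\in Z$, and let $w_\pm$ be the mass of $\omega^n$ on $M_\pm$.
For any real $t<\min(w_+,w_-)$ there is a cohomologous folded form, with the same
fold and the same signs, which has mass $w_\pm-t$ on $M_\pm$ and equals $\omega$ on
the other components.
\end{lemma}

\pf Use coordinates (\ref{martinet}) centered at $p$.

Suppose first that $t\leq0$. Let $\tau=-k\,f(x^2)\,h$, where $f\geq0$ is a
nonincreasing cutoff, $h\geq0$ is a bump function of the other coordinates, and
$k\geq0$. Adding $d\tau\wedge dy$ to $\omega$ changes the coefficient $x$ of the top
power to $x(1-2kf'(x^2)h)$. The new form is still folded along $Z$. The two masses
grow by the same amount, which is proportional to $k$, and we choose $k$ to make
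it $-t$.

Now let $t>0$. We have $\omega=q^*\omega_{\rm std}$, where $q$ replaces the
coordinate $x$ by $u=x^2/2$. Let $Q\subset\R^{2n}$ be a small open cube around the
origin. The map $q$ identifies $M_\pm\cap q^{-1}(Q)$ symplectically with
$Q\cap\{u>0\}$. Gluing $Q$ to $M_\pm$ by this map gives connected symplectic
manifolds $(Y_\pm,\Omega_\pm)$ with $Y_\pm-M_\pm=Q\cap\{u\leq0\}$. Volumes in
$Y_\pm$ will be measured by $|\Omega_\pm^n|$.

Finitely many disjoint Darboux charts in $M_\pm$ have total volume greater than
$t$. Using a fine grid in these charts, choose in $M_+$ and in $M_-$ the same number
of disjoint closed standard cubes, all of one size, with total volume greater than
$t$ on each side. Let $Q_0\subset Q$ be a very small closed ball around the origin,
missing all the cubes. Join $Q_0$ to the cubes by disjoint arcs in $M_+$, and
likewise in $M_-$. Choose the two systems of arcs to correspond near their ends.

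The identifications of $Q_0$ and of the cubes extend to a symplectic embedding
$j:N\rightarrow Y_-$ of a connected open neighborhood $N\subset Y_+$ of the union of
$Q_0$, the arcs and the cubes. This is the usual neighborhood theorem for arcs.
Namely, the stabilizer of a nonzero vector in $Sp(2n,\R)$ is connected. So the
identifications near the ends of an arc extend to a symplectic isomorphism of
tangent bundles along it which matches the tangent vectors. Realize this
isomorphism by a diffeomorphism of neighborhoods, and correct it by Moser's argument
with the radial primitive. That primitive vanishes along the arc and near its ends.

Put $N^-=N-M_+$. Taking $Q_0$ and $N$ small, we may assume that $j$ is the identity
of $Q$ near $N^-$, that $j(N\cap M_+)\subset M_-$, and that the cubes in $N$ have
total volume greater than $t+\vol(N^-)$.

Since $N$ is connected and $N^-$ has interior points, there is a compactly
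supported isotopy $g_s$ of $N$ such that $g_1(N^-)$ contains all the cubes. Extend
$G_s^+=g_s$ and $G_s^-=jg_sj^{-1}$ by the identity to $Y_+$ and $Y_-$. Define
$$\omega_s=(G_s^\pm)^*\Omega_\pm\ \mbox{ on }M_\pm,\qquad
\omega_s=\omega\ \mbox{ on the other components of }M-Z.$$
Near a point $z\in Z$ with $q(z)\in N^-$, both formulas equal $q^*g_s^*\Omega_+$.
This is the pullback of a symplectic form by the fold map $q$, so it is smooth and
folded. Near every other point of $Z$ we have $\omega_s=\omega$. Thus $\omega_s$ is
a folded form on $M$ with fold $Z$. The primitives of $d\omega_s/ds$ given by
Cartan's formula fit together in the same way, so $[\omega_s]=[\omega]$.

The mass of $\omega_s^n$ on $M_\pm$ is
$$\vol\bigl(G_s^\pm(M_\pm)\bigr)=w_\pm-\bigl(\vol(g_s(N^-))-\vol(N^-)\bigr).$$
The difference in parentheses is continuous in $s$, vanishes at $s=0$, and exceeds
$t$ at $s=1$. Hence it equals $t$ for some $s$. \QED

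\begin{prop}\label{small}
Let $\omega$ be folded and let $\varepsilon>0$. There is a cohomologous folded form
$\omega'$ with $\int|(\omega')^n|<|\int\omega^n|+\varepsilon$.
\end{prop}

\pf We may assume that $Z\neq\emptyset$. Let $w=(w_1,\dots,w_k)$ be the vector of
masses on the components of $M-Z$, and let $\sigma_i$ be the corresponding signs.
Both signs occur. So there is a vector $w'$ with positive entries such that
$$\sum\sigma_iw_i'=\sum\sigma_iw_i,\qquad
\sum w_i'<\Bigl|\sum\sigma_iw_i\Bigr|+\varepsilon .$$

Adjacent components have opposite signs, and the adjacency graph is connected.
Hence the vectors $e_i+e_j$, with $i$ and $j$ adjacent, span the hyperplane
$\sum\sigma_ix_i=0$, which contains $w'-w$. We can therefore pass from $w$ to $w'$
by finitely many steps parallel to such vectors. If the steps are short, we can stay
close to the segment from $w$ to $w'$, and so inside the positive orthant. Each
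step is then realized by Lemma \ref{cancel}. \QED

\vskip.15in
\noindent
{\bf Proof: (Theorem \ref{sign})} Assume (i), and let $\nu$ be as in (ii). Since
$\nu$ takes both signs, $\int|\nu|>|\int\nu|$. By Theorem \ref{folded} and
Proposition \ref{small} there is a folded form $\omega$ in $a$ with
$\int|\omega^n|<\int|\nu|$. The two forms have the same integral, so
$\int(\omega^n)_+<\int\nu_+$.

Let $H_0=\omega^n/\vol$. Along $Z$ we have $\ker dH_0=TZ$, and so
$dH_0\wedge\omega^{n-1}\neq0$ there. This remains true for a Morse function $H$
which is $C^1$-close to $H_0$. Take
$$O_1=O=M,\qquad\eta=dH,\qquad\beta=n\,dH\wedge\omega^{n-1}.$$
Off $Z$, the zeros of $\beta$ are the critical points of $H$. Case (A) of
Proposition \ref{criterion} now realizes $\nu$.

Conversely, assume (ii). Choose $\nu=h\,\vol$ satisfying (\ref{total}), where $h$
is negative inside a small ball, positive outside it, and vanishes transversely on
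its boundary sphere $S$. Write $\nu=\omega^n$. On $S$ we have $\omega^{n-1}\neq0$,
for otherwise $dh$ would vanish. So $\ker\omega$ is a plane bundle over $S$, and it
is trivial because $S$ is 2-connected.

On a collar of $S$, choose a subbundle $F$ which is complementary to $\ker\omega$
along $S$. Shrinking the collar, we may assume that $\omega|_F$ is nondegenerate.
Its $\omega$-orthogonal complement is a trivial plane bundle, so
$$\omega=\omega|_F+f\,e^1\wedge e^2,$$
where $e^1,e^2$ is a coframe of this plane bundle. We choose the coframe so that
$f$ has the sign of $h$. Let $e^3,e^4$ be the standard coframe of $\R^2$, and let
$\chi$ be supported in the collar and nonzero on $S$. On $TM\oplus\R^2$ consider
$$\omega+h\,e^3\wedge e^4+\chi\,(e^1\wedge e^3+e^4\wedge e^2).$$
Outside the collar this form is nondegenerate. On the collar, its block in
$e^1,\dots,e^4$ has Pfaffian $fh+\chi^2>0$. Thus $TM\oplus\R^2$ is a symplectic
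vector bundle, and so it has a complex structure. \QED

\vskip.15in
The Corollary follows at once. A transverse $\nu$ with a zero takes both signs,
and a nowhere zero $\nu$ is covered by Theorem \ref{moser}.

\section{Forms which do not change sign}

For part (c) of Theorem \ref{nonneg} we replace folds by circles of zeros. On
$S^1\times\R^3$, with coordinates $(\theta,x)$, put $r=|x|$ and
\begin{equation}\label{model}
v=\tfrac12(x_1^2+x_2^2)-x_3^2,\qquad\omega=d\theta\wedge dv+*_3\,dv,
\end{equation}
where $*_3$ is the Euclidean star operator.

\begin{thm}[Gay--Kirby \cite{GK}, Honda \cite{Honda}]\label{circles}
Let $M$ be a closed oriented 4-manifold. Every integral class of positive square
contains a closed form $\omega$ with the following properties. It vanishes on a
finite union $Z$ of circles bounding disjoint embedded disks, it satisfies
$\omega^2>0$ on $M-Z$, and it is given by {\rm (\ref{model})} near each circle.
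\end{thm}

Gay and Kirby construct a transverse self-dual harmonic form in the given class
whose circles bound such disks and are all of the orientable type. Honda's
Moser-type theorem grafts the model (\ref{model}) onto these circles without
changing the class.

\vskip.15in
\noindent
{\bf Proof: (Theorem \ref{nonneg})}
(a) Let $\omega$ be a symplectic form in $a$. By (\ref{total}), $\omega^n>0$ and
$\nu\not\equiv0$. Apply case (B) of Proposition \ref{criterion} with $T=\emptyset$,
$O_1=O=M$ and $\eta=dH$, where $H$ is any Morse function.

\vskip.15in
\noindent
(b) Let $\nu=\omega^n$. It has finitely many zeros. Let $p$ be one of them, and
let $2k$ be the dimension of $\ker\omega_p$. Split off a subbundle of rank $2n-2k$
on which $\omega$ is nondegenerate, as in the previous proof. Near $p$, the
coefficient of $\nu$ is then a nonvanishing function times the Pfaffian of a skew
$2k\times2k$ matrix $A$ with $A(p)=0$.

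If $k\geq3$, the Hessian at $p$ vanishes. If $k=2$, the Hessian is a multiple of the
pullback, by the linear map $dA_p$, of the Pfaffian on $\Lambda^2\R^4$. That
quadratic form has signature $(3,3)$, so its pullback is not definite on a space of
dimension $2n\geq4$. Hence $k=1$ and $\omega_p^{n-1}\neq0$.

Choose an exact form $\gamma$ with $\gamma\wedge\omega^{n-1}>0$ at each zero of
$\nu$. Then
$$(\omega+s\gamma)^n=\nu+ns\,\gamma\wedge\omega^{n-1}+O(s^2)$$
is everywhere positive for small $s>0$.

\vskip.15in
\noindent
(c) Suppose first that $\nu\equiv0$. Then $a^2=0$, so $a$ is a multiple of the class
dual to a connected surface with a neighborhood $\Sigma\times D^2$. The pullback of
a suitable compactly supported 2-form on $D^2$ represents $a$ and has square zero.

Otherwise $a^2>0$. After rescaling, Theorem \ref{circles} gives a form $\omega$ in
$a$. Since $Z$ bounds disjoint disks, it can be isotoped into any nonempty open
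set. We may therefore assume that $\nu=0$ on tubes $\{r<7\epsilon\}$ around $Z$, on
which (\ref{model}) holds.

Let $g$ be a nondecreasing function of $r^2$ which is zero for $r\leq\epsilon$,
positive for $r>\epsilon$, and equal to $1$ for $r\geq2\epsilon$. In each tube replace
$\omega$ by
$$\omega'=d\theta\wedge d(gv)+*_3\,dv=\omega-d\bigl((g-1)\,v\,d\theta\bigr).$$
This does not change the class. Since $x\cdot\nabla v=2v$, we find
$$(\omega')^2=2\bigl(g\,|\nabla v|^2+4g'v^2\bigr)\,
d\theta\wedge dx_1\wedge dx_2\wedge dx_3 ,$$
where $g'$ is the derivative with respect to $r^2$. Hence $(\omega')^2\geq0$, with
zero set $D=\{r\leq\epsilon\}$.

We apply Section 2 to $\omega'$, taking
$$T=\{r\leq3\epsilon\},\qquad O_1=\{r<4\epsilon\},\qquad O=\{r<5\epsilon\},\qquad
\eta=d\theta .$$
On the tubes, the closed 3-form $2\eta\wedge\omega'=2\,d\theta\wedge*_3dv$ vanishes
only on $Z$. It is exact there, so its restriction to $\{r\leq6\epsilon\}$ extends to
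an exact form $\beta$ on $M$. Exact 3-forms supported in $M-\overline{O}$ take
arbitrary values at any point of $M-\overline O$. By transversality we may thus
perturb $\beta$ outside $\overline{O}$ so that it has finitely many zeros off $Z$.

In $O$, the integral curves of $\ker\beta$ are the gradient lines of $v$ in the
slices $\theta=\mathrm{const}$, namely
$$t\mapsto(e^tx_1,\ e^tx_2,\ e^{-2t}x_3).$$
For $x\neq0$ such a curve is unbounded in at least one direction. So each point of
$T\cap\supp(\omega')^2=\{\epsilon\leq r\leq3\epsilon\}$ is joined to $M-T$ by a
compact arc of such a curve inside $O_1-Z$. Thickening the arc to a box of type (1)
shows that the point is linked to $M-T$. Case (B) of Proposition \ref{criterion} now
applies. \QED

\vskip.2in
\noindent
{\bf Remark:} For a line bundle over a closed oriented 4-manifold, the problem is
now either solved or reduced to the existence of a symplectic form, with one
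exception. The exception is a form $\nu$ of one sign whose zero set is nowhere
dense and contains a degenerate zero. If $a$ contains no symplectic form, we do not
know which of these forms are realizable.

\end{document}
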